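\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
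\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A stochastic Chern--Weil formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a vector bundle with compact structure group, a compatible connection, and an invariant semialgebraic conical cycle $\Sigma$ of even codimension in the fiber. We show that the locus where a random section meets $\Sigma$ has as its expected current the Thom polynomial of $\Sigma$ evaluated on the curvature. The section need not be Gaussian. It suffices that the law of its first jet at each point be unchanged when the covariant derivative changes sign, and that one moment be finite. Neither hypothesis can be dropped, and the order of the moment is optimal. On a compact manifold every Chern--Weil form of positive degree arises in this way. The case of the zeros of a Gaussian section is Nicolaescu's stochastic Gauss--Bonnet--Chern formula. We also compute the expected current for Gaussian sections that are not centered, are degenerate, or are unrelated to the structure group.
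\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and terminology}
Let $M$ be a smooth manifold of dimension $m$, not necessarily compact or orientable. An auxiliary Riemannian metric is used to define norms and the Hausdorff measures $\cH^j$.

A \emph{current of degree $k$} is a $k$-form $T$ with distributional coefficients. We write $\lan\eta,T\ran=\int_M\eta\wedge T$, where $\eta$ is a smooth compactly supported $(m-k)$-form, twisted by the orientation bundle if $M$ is not oriented. Limits and expectations of currents are taken after pairing with each $\eta$. A cooriented $C^1$ submanifold $S$ of codimension $k$ and locally finite volume defines a current $[S]$. Where $S$ is the zero set of a submersion $f$ compatible with the coorientation,
\[
[S]=\delta_0(f)\,df_1\wedge\cdots\wedge df_k .
\]

We write $\gamma_t$ for the centered Gaussian density on $\bR^n$ with covariance $t\cdot\mathrm{Id}$, and $\gamma=\gamma_1$. The Pfaffian is normalized so that $\Pf(A)=A_{12}$ for a $2\times2$ matrix; in \cite{Nic} it is denoted by $\mathbf{Pf}(-A)$. The Euler form of a metric connection $\nabla$ with curvature $F$ on an oriented bundle of rank $2h$ is then $e(\nabla)=(2\pi)^{-h}\Pf(F)$.

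\subsection{Invariant cycles and reversible ensembles}
Fix a compact Lie group $G$ with Lie algebra $\fg$, an orthogonal representation $V=\bR^n$, and a principal $G$-bundle $P\to M$ with a smooth connection of curvature $F$. Set $E=P\times_GV$ and let $\nabla$ be the induced connection. Local sections of $P$ trivialize $E$ and turn its sections into $V$-valued maps. Fix also an even number $k=2h$ with $2\le k\le m$.

\begin{definition}
A \emph{$G$-cycle} of codimension $k$ is a closed current on $V$ given as a finite real combination $\Sigma=\sum_ic_i[S_i]$. Here each $S_i$ is a nonempty, cooriented, smooth, semialgebraic submanifold of codimension $k$ which is preserved, together with its coorientation, by $G$ and by the dilations $\mu_s(y)=sy$, $s>0$. We set
\[
|\Sigma|=\bigcup_i\overline{S_i},\qquad \rho(y)=\dist(y,|\Sigma|).
\]
\end{definition}

The simplest example is $\Sigma=[\{0\}]$, with $G=SO(2h)$ and $V=\bR^{2h}$. Varieties of matrices of bounded rank give many others. We use two notions of general position for a section.

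\begin{definition}
Let $u$ be a $C^1$ section of $E$.

(a) Let $B_u$ be the closed set of points $x$ such that, for some $i$, either $u(x)\in\overline{S_i}\setminus S_i$, or $u(x)\in S_i$ and $u$ is not transversal to $S_i$ at $x$. We call $u$ \emph{almost transversal} if $\cH^{m-k}(B_u)=0$ and $u^{-1}(|\Sigma|)$ has locally finite $\cH^{m-k}$-measure. We then have the integration current
\[
[u^{-1}\Sigma]=\sum_ic_i\,[u^{-1}(S_i)\setminus B_u].
\]
For $\Sigma=[\{0\}]$ we denote it by $[Z_u]$.

(b) Let $\wedge^j\nabla u$ be the tensor of $j\times j$ minors of $\nabla u$, with $\wedge^0\nabla u=1$. Set
\begin{equation}\label{theta}
\Theta(u)=\sum_{\substack{i,j\ge0\\ i+j\le k-1}}\frac{|u|^i\,|\wedge^j\nabla u|}{\rho(u)^{i+j}},
\end{equation}
with $\Theta(u)=\infty$ where $\rho(u)=0$. We call $u$ \emph{atomic} if $\Theta(u)\in L^1_{\rm loc}(M)$.
\end{definition}

For $\Sigma=[\{0\}]$, condition (b) is the atomicity of Harvey and Semmes \cite{HS}. A change of connection changes $\Theta(u)$ by a locally bounded factor. In Proposition \ref{prop:pull} we attach to each atomic section a current $u^*\Sigma$. It does not depend on the connection, and it equals $[u^{-1}\Sigma]$ when $u$ is also almost transversal.

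\begin{definition}
An \emph{ensemble} is a random $C^1$ section $u$ of $E$. It is \emph{reversible} if, for almost every $x\in M$, the pairs
\[
\bigl(u(x),\nabla u(x)\bigr)\quad\text{and}\quad\bigl(u(x),-\nabla u(x)\bigr)
\]
have the same law. It is \emph{atomic in mean} if $\bE\int_K\Theta(u)<\infty$ for every compact $K\subset M$.
\end{definition}

\emph{Gaussian ensembles} will always consist of smooth sections. Such an ensemble is \emph{nondegenerate} if its value at each point has a density. By \cite[Prop.~2.3, Cor.~2.7]{Nic}, a centered nondegenerate Gaussian ensemble $\xi$ with covariance $C$ determines a metric, for which each $\xi(x)$ is standard normal, and a compatible connection $\nabla^C$, for which $\nabla^C\xi(x)$ is independent of $\xi(x)$; see also \cite[\S1.1]{ELL}. These are the \emph{correlator} metric and connection. In particular, $\xi$ is reversible with respect to $\nabla^C$.

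\subsection{Statements of the main results}
The stochastic Gauss--Bonnet--Chern theorem of Nicolaescu \cite[Thm.~3.2]{Nic} concerns a centered nondegenerate Gaussian ensemble $\xi$ of sections of an oriented bundle of even rank over a compact oriented manifold. It asserts that
\begin{equation}\label{sgbc}
\bE[Z_\xi]=e(\nabla^C).
\end{equation}
We extend this in two directions at once: from the Euler form to all characteristic forms, and from Gaussian laws to reversible ones.

A $G$-cycle has a \emph{Thom polynomial} $\Tp_\Sigma$, an invariant polynomial of degree $h$ on $\fg$; see \eqref{tp}. For a generic section, $[u^{-1}\Sigma]$ is cohomologous to $\Tp_\Sigma(F)$. Our main result, Theorem \ref{th:main}, says that \emph{every ensemble which is reversible and atomic in mean satisfies the equality of currents}
\begin{equation}\label{scw}
\bE\bigl(u^*\Sigma\bigr)=\Tp_\Sigma(F).
\end{equation}
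In fact only the direction $u/|u|$ has to be reversible.

Applied to independent copies of the ensemble $\xi$ in \eqref{sgbc}, this identifies the Pontryagin forms of $\nabla^C$ with expected degeneracy currents. In the complex case it does the same for all Chern and Schur forms (Corollary \ref{cor:classical}). More generally, on a compact manifold, every Chern--Weil form of positive degree of any connection with compact structure group is the expected current of a Gaussian ensemble (Corollary \ref{cor:all}).

It is natural to hope that one of the two hypotheses is superfluous. This fails already for $\Sigma=[\{0\}]$.
\begin{itemize}
\item In each even rank, and for each nondecreasing function $\psi(t)=o(t)$, there is a reversible ensemble with $\bE\,\psi(\Theta(u))$ bounded for which \eqref{scw} is false. Its sections are smooth and transversal, and their zeros are uniformly separated (Theorem \ref{th:sharp}).
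\item Without reversibility, $\bE[Z_u]$ can be a smooth form which is not the Euler form of \emph{any} metric connection (Proposition \ref{prop:mix}).
\end{itemize}

Gaussian ensembles can nevertheless be treated without any symmetry assumption. Theorem \ref{th:gauss} expresses $\bE(u^*\Sigma)$ through the Mathai--Quillen Thom form, for any mean and any nondegenerate covariance. For degenerate Gaussian ensembles that are atomic in mean, it gives $\bE(u^*\Sigma)$ as a limit of such expressions.

The proof of \eqref{scw} does not use the Kac--Rice formula. We write $u^*\Sigma-\Tp_\Sigma(F)$ as the differential of an explicit form of degree $k-1$, built from $u$, $\nabla u$ and $F$. As $k-1$ is odd and $F$ has degree two, this form is odd in $\nabla u$, so its expectation is zero.

\subsection{Related results}
Nicolaescu and Savale \cite{NS} proved \eqref{sgbc} for finite-dimensional ensembles. In \cite[Remark~1.2]{NS} they observed that it would follow if a transgression form had mean zero, but they did not verify this. Their suggestion is the route taken here, and \eqref{mean0} confirms it for the Mathai--Quillen transgression. For holomorphic line bundles the corresponding argument, averaging the Poincar\'e--Lelong formula, was used by Shiffman and Zelditch \cite{SZ}.

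For non-Gaussian laws, Stecconi \cite{St} proved a Kac--Rice formula for preimages of submanifolds. Mathis and Stecconi \cite{MS} expressed the expected zero current as a conditional expectation and showed that it represents the Euler \emph{class}. Theorem \ref{th:main} identifies the \emph{form}.

The closest result on degeneracy loci is due to Bayraktar, Coman, Liu and Marinescu \cite[Thm.~1.4]{BCLM1}; see also \cite{BCLM2}. They consider independent Gaussian holomorphic sections over a compact K\"ahler manifold, assuming that the Kodaira map is an embedding. They prove that the expected locus of linear dependence is a Chern form. This is a special case of Corollary \ref{cor:classical}(c), for a partition with one part. Averages of Schubert cycles over the unitary group appear much earlier in value distribution theory \cite{Cow}.

The deterministic constructions of Section \ref{s:geom} adapt known ideas. The transgression goes back to Chern \cite{Ch}, and its Gaussian version to Mathai and Quillen \cite{MQ}. Harvey and Lawson \cite{HL1,HL2} constructed locally integrable transgressions for zero loci and degeneracy loci of atomic sections. For Thom polynomials as integrals of equivariant Thom forms see \cite{BS}.

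\section{The differential geometry of invariant cycles}\label{s:geom}

We need two facts from the literature. First, if $A\subset\bR^n$ is semialgebraic of dimension $j$ and $0<\ve\le1$, then the part of $A$ in any unit ball can be covered by $C_A\ve^{-j}$ balls of radius $\ve$; see \cite[Chap.~5]{YC}. Hence, uniformly over all unit balls $B\subset V$ and all $\ve>0$,
\begin{equation}\label{volume}
\cH^{n-k}(|\Sigma|\cap B)\le C,\qquad \vol\{y\in B:\rho(y)<\ve\}\le C\ve^k .
\end{equation}

Second, we use the \emph{support theorem} \cite[4.1.20]{Fed}: a locally flat current of dimension $j$ supported in an $\cH^j$-null set is zero. Locally integrable forms, the currents $[S]$, and the differentials of both are locally flat \cite[\S4.1]{Fed}. For instance, if $S$ is semialgebraic of codimension $k$ and $\overline S\setminus S$ has codimension at least $k+2$, then $d[S]=0$.

An \emph{equivariant form} is a $G$-invariant expression $\alpha=\sum_Ia_I(y,X)\,dy^I$ which is smooth in $y\in V$ and polynomial in $X\in\fg$. Let $(X_{ab})$ be the skew-symmetric matrix by which $X$ acts on $V$. Let $\iota_a$, $\iota_y$ and $\iota_{Xy}$ be the contractions with $\partial_a=\partial/\partial y_a$, with the radial vector field, and with the vector field $y\mapsto Xy$. Set
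\[
D=d+\iota_{Xy},\qquad \alpha[u]=\sum_Ia_I(u,F)\wedge(\nabla u)^I .
\]
By invariance, the form $\alpha[u]$ does not depend on the trivialization.

\begin{lemma}\label{lem:cw}
For every $C^1$ section $u$ we have $d(\alpha[u])=(D\alpha)[u]$ as currents.
\end{lemma}

\begin{proof}
By approximation we may assume that $u$ is smooth. Given $x_0$, choose a trivialization whose connection form vanishes at $x_0$. At that point $du=\nabla u$, $dF=0$ and $d(\nabla u)=Fu$. Differentiating the coefficients $a_I$ gives $(d\alpha)[u]$, and differentiating $(\nabla u)^I$ gives $(\iota_{Xy}\alpha)[u]$.
\end{proof}

Define
\[
\Lambda=-\frac12\sum_{a,b}X_{ab}\,\iota_a\iota_b,\qquad
\Phi=e^\Lambda(\gamma*\Sigma)=\sum_{j=0}^h\Phi_j,\qquad \Phi_j=\frac{\Lambda^j}{j!}(\gamma*\Sigma),
\]
where the convolution acts on the coefficients. The equivariant form $\Phi_j$ has degree $k-2j$ in $dy$ and degree $j$ in $X$. Set
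\begin{equation}\label{tp}
\Tp_\Sigma(X)=\Phi_h(0,X)=\sum_ic_i\int_{S_i}\Pf(X_y^\perp)\,\gamma(y)\,d\cH^{n-k}(y).
\end{equation}
Here $X^\perp_y$ is the matrix with entries $(\nu_a,X\nu_b)$, where $\nu_1,\dots,\nu_k$ is a positive orthonormal basis of the normal space of $S_i$ at $y$.

\begin{lemma}\label{lem:phi}
We have $D\Phi=0$. Moreover, as polynomials in $X$ and $dy$, both $\Phi$ and $\iota_y\Phi$ have coefficients bounded by $Ce^{-\rho(y)^2/4}$.
\end{lemma}

\begin{proof}
The vector fields $y$ and $Xy$ are tangent to each $S_i$, so
\begin{equation}\label{tangent}
\iota_y\Sigma=0,\qquad\iota_{Xy}\Sigma=0 .
\end{equation}
Put $\omega=\gamma*\Sigma$ and $L=\sum_{a,b}X_{ab}\iota_a\partial_b$. Then $d\omega=0$, and \eqref{tangent} gives
\[
\iota_{Xy}\,\omega(y)=\int\gamma(y-z)\,\iota_{X(y-z)}\Sigma(dz)=-L\omega(y).
\]
From $[d,\iota_a\iota_b]=\partial_a\iota_b-\iota_a\partial_b$ we get $[d,\Lambda]=L$. Both $L$ and $\iota_{Xy}$ commute with $\Lambda$. Hence
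\[
D\Phi=e^\Lambda\bigl(d\omega+L\omega+\iota_{Xy}\omega\bigr)=0 .
\]
In the same way, $\iota_y\omega(y)=\int\gamma(y-z)\,\iota_{y-z}\Sigma(dz)$. Thus $|\omega(y)|+|\iota_y\omega(y)|$ is at most
\[
C\int_{|\Sigma|}(1+|y-z|)\,e^{-|y-z|^2/2}\,d\cH^{n-k}(z)\le Ce^{-\rho(y)^2/4}\int_{|\Sigma|}e^{-|y-z|^2/8}\,d\cH^{n-k}(z).
\]
The last integral is bounded in $y$ by \eqref{volume}. Since $\Lambda$ commutes with $\iota_y$, the lemma follows.
\end{proof}

The Lie derivative along the radial field is $D\iota_y+\iota_yD$, and $D$ commutes with $\mu_s^*$. Therefore $s\frac{d}{ds}\mu_s^*\Phi=D\mu_s^*(\iota_y\Phi)$. Since $\mu_0^*\Phi=\Tp_\Sigma$, integration and Lemma \ref{lem:cw} give
\begin{equation}\label{trans}
\Phi[su]=\Tp_\Sigma(F)+d\bigl(\tau_s[u]\bigr),\qquad \tau_s=\int_0^s\mu_\sigma^*(\iota_y\Phi)\,\frac{d\sigma}{\sigma}.
\end{equation}
Each component of $\iota_y\Phi$ has \emph{odd} degree $l\in\{1,3,\dots,k-1\}$ in $dy$. As $\rho(\sigma y)=\sigma\rho(y)$, its contribution to $\tau_s$ is bounded by
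\[
C\int_0^\infty\sigma^{l-1}e^{-\sigma^2\rho(y)^2/4}\,d\sigma=C'\rho(y)^{-l}.
\]
So $\tau=\lim_{s\to\infty}\tau_s$ exists on $V\setminus|\Sigma|$, and on each compact $K\subset M$,
\begin{equation}\label{dom}
|\tau_s[u]|\le C_K\,\Theta(u)\qquad\text{for all $s$ and $u$}.
\end{equation}
It is clear from the definition that
\begin{equation}\label{basic}
\iota_y\tau=0,\qquad \mu_\lambda^*\tau=\tau\quad(\lambda>0).
\end{equation}

\begin{proposition}\label{prop:pull}
Let $u$ be an atomic section.
\begin{enumerate}
\item[(a)] The limit $u^*\Sigma:=\lim_{s\to\infty}\Phi[su]$ exists, and
\begin{equation}\label{PL}
u^*\Sigma=\Tp_\Sigma(F)+d\bigl(\tau[u]\bigr).
\end{equation}
\item[(b)] The current $u^*\Sigma$ does not depend on the connection on $P$. In a local trivialization it equals $\lim_{t\to0}u^*(\gamma_t*\Sigma)$.
\item[(c)] If $u$ is almost transversal, then $u^*\Sigma=[u^{-1}\Sigma]$.
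\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{trans}, \eqref{dom} and dominated convergence.

For (b), join two connections by the segment $\nabla^t=\nabla^0+tA$, and view it as one connection over $M\times[0,1]$. Its curvature is $F^t+dt\wedge A$. The covariant derivative of $u$ is $\nabla^tu$, which does not contain $dt$. The resulting form $\widetilde\Phi[su]$ on $M\times[0,1]$ is closed, so its restrictions to $t=1$ and $t=0$ differ by $d\kappa_s$, where
\[
\kappa_s=\int_0^1\iota_{\partial_t}\widetilde\Phi[su]\,dt .
\]
Only the terms $\Phi_j$ with $j\ge1$ contribute to $\kappa_s$. By Lemma \ref{lem:phi}, on compact sets,
\[
|\kappa_s|\le C\sum_{l\le k-2}s^le^{-s^2\rho(u)^2/4}\max_t|\wedge^l\nabla^tu|\le C'\Theta(u).
\]
The middle expression tends to zero wherever $\rho(u)>0$, hence almost everywhere. So $\kappa_s\to0$ in $L^1_{\rm loc}$, and the two limits agree. For the flat connection of a trivialization we have $\Phi[su]=u^*(\gamma_{1/s^2}*\Sigma)$, because $\mu_s^*\Sigma=\Sigma$.

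Part (c) is proved in Appendix \ref{s:tech}.
\end{proof}

Generic sections are atomic and almost transversal; see Proposition \ref{prop:hyp}. By \eqref{PL}, the form $\Tp_\Sigma(F)$ therefore represents the class of the generic locus $u^{-1}\Sigma$ on every $G$-bundle. For compact $G$ the Chern--Weil map from invariant polynomials to $H^*(BG;\bR)$ is an isomorphism \cite[Chap.~8]{Du}. Thus \eqref{tp} is the usual Thom polynomial, and the classical computations apply to it.

\begin{ex}\label{ex:tp}
(a) For $G=SO(2h)$ and $\Sigma=[\{0\}]$, formula \eqref{tp} gives $\Tp_\Sigma(F)=e(\nabla)$.

(b) Let $G=O(r)$ and $V=\Hom(\bR^{r-2j+2},\bR^r)$, where $2\le2j\le r$. The maps of rank $r-2j$ form a submanifold $S$ of codimension $4j$. The set $\overline S\setminus S$ is empty or has codimension $6j+3$. The normal space at $A$ is $\Hom(\ker A,\coker A)\cong\coker A\oplus\coker A$, and we orient it by giving both summands the same orientation. This involves no choice, since $\coker A$ has even dimension. Then $[S]$ is a $G$-cycle whose Thom polynomial is the Pontryagin polynomial $p_j$.

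Indeed, an invariant polynomial of degree $2j$ is determined by its restriction to $O(2j)$. On a bundle $W\oplus\bR^{r-2j}$, take two sections of $W$ together with the standard frame of $\bR^{r-2j}$. Their locus is the zero set of a section of $W\oplus W$, whose Euler class is $p_j(W)$.

(c) Let $G=U(r)$, $V=(\bC^r)^{r+l}$ and $r\ge\lambda_1\ge\dots\ge\lambda_l\ge1$. The conditions
\begin{equation}\label{schubert}
\dim\spa(v_1,\dots,v_{r+i-\lambda_i})\le r-\lambda_i,\qquad i=1,\dots,l,
\end{equation}
define a complex variety. Its regular part is a $G$-cycle with Thom polynomial $\det(c_{\lambda_i+j-i})_{1\le i,j\le l}$, where the $c_i$ are the Chern polynomials \cite[\S14.3]{Ful}.

(d) Let $G=U(a)\times U(b)$, so that $V=\Hom(\bC^a,\bC^b)$ gives $E=\Hom(W_1,W_2)$. The maps of rank $l<\min(a,b)$ form a $G$-cycle. Its Thom polynomial is the Thom--Porteous determinant $\det(c_{b-l+j-i})_{1\le i,j\le a-l}$, where now $c=c(W_2)/c(W_1)$; see \cite[\S14.4]{Ful}.\qed
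\end{ex}

Such examples exhaust the characteristic forms, for every compact group. We prove this in Appendix \ref{s:tech}.

\begin{proposition}\label{prop:real}
Every $G$-invariant homogeneous polynomial of degree $h\ge1$ on $\fg$ is the Thom polynomial of a $G$-cycle in some orthogonal representation of $G$.
\end{proposition}

\section{Reversibility implies Chern--Weil}

\subsection{The setup}
The following criteria, proved in Appendix \ref{s:tech}, show that the general position hypotheses are mild.

\begin{proposition}\label{prop:hyp}
\begin{enumerate}
\item[(a)] Suppose that, locally uniformly in $x$, the vector $u(x)$ has a bounded density and each moment of $|u(x)|+|\nabla u(x)|$ is bounded. Then $u$ is atomic in mean.
\item[(b)] If $\xi$ is a centered nondegenerate Gaussian ensemble and $w$ is an independent ensemble, then $\xi+w$ is a.s.\ almost transversal.
\end{enumerate}
In particular, every nondegenerate Gaussian ensemble $u$ is atomic in mean and satisfies $u^*\Sigma=[u^{-1}\Sigma]$ a.s.
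\end{proposition}

\begin{ex}
(a) Mixtures and independent sums of ensembles that are reversible for the same connection are reversible.

(b) Let $u_1,\dots,u_N$ be independent reversible ensembles in bundles associated with $P$, and let $f$ be an equivariant $C^1$ map from the sum of their fibers to $V$. Then $f(u_1,\dots,u_N)$ is reversible, because its covariant derivative is linear in $(\nabla u_1,\dots,\nabla u_N)$. For instance, let $\xi_1,\xi_2,\xi_3$ be independent copies of a centered nondegenerate Gaussian ensemble. Then the non-Gaussian ensemble $\xi_1+|\xi_2|^2\xi_3$ is reversible for $\nabla^C$, and it is covered by both parts of Proposition \ref{prop:hyp}.

(c) Suppose that for each $x$ the law of $u$ is preserved by an automorphism of $(E,\nabla)$ which fixes $E_x$ pointwise and acts by $-1$ on $T_xM$. Then $u$ is reversible. This applies to stationary fields on $\bR^m$ whose law is invariant under $x\mapsto-x$. It also applies to sections of a complex line bundle of constant curvature over $\bR^m$ whose law is invariant under the lifted point reflections.\qed
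\end{ex}

\subsection{A stochastic Chern--Weil theorem}
If $u$ is atomic in mean, then for almost every $x$ we have $u(x)\neq0$ a.s. It therefore makes sense to ask that $\hat u=u/|u|$ be reversible. This holds whenever $u$ is reversible, since $\nabla\hat u(x)$ is linear in $\nabla u(x)$ for fixed $u(x)$.

\begin{theorem}[Stochastic Chern--Weil]\label{th:main}
Let $\Sigma$ be a $G$-cycle of even codimension. Let $u$ be an ensemble of $C^1$ sections of $E$ which is atomic in mean and such that $u/|u|$ is reversible. Then for every test form $\eta$ the random variable $\lan\eta,u^*\Sigma\ran$ is integrable, and
\[
\bE\,\lan\eta,u^*\Sigma\ran=\int_M\eta\wedge\Tp_\Sigma(F).
\]
If $u$ is a.s.\ almost transversal, then $\bE[u^{-1}\Sigma]=\Tp_\Sigma(F)$.
\end{theorem}

\begin{proof}
Almost surely $u$ is atomic, and \eqref{PL} gives
\[
\lan\eta,u^*\Sigma\ran=\int_M\eta\wedge\Tp_\Sigma(F)-(-1)^{m-k}\int_Md\eta\wedge\tau[u].
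\]
By \eqref{dom}, the last integrand is integrable on the product of $M$ with the probability space. By Fubini's theorem it remains to show that
\begin{equation}\label{mean0}
\bE\bigl(\tau[u](x)\bigr)=0\qquad\text{for almost every }x .
\end{equation}
Wherever $\rho(u)>0$ we have $u=|u|\hat u$ and $\nabla u=|u|\bigl(\nabla\hat u+d\log|u|\otimes\hat u\bigr)$. Hence \eqref{basic} gives $\tau[u]=\tau[\hat u]$. All the components of $\tau$ have odd degree in $dy$, and $F$ is deterministic. So $\tau[\hat u](x)$ is a function of $(\hat u(x),\nabla\hat u(x))$ which is odd in the second argument. For almost every $x$ it is thus a symmetric and integrable random vector, which proves \eqref{mean0}. The last assertion follows from Proposition \ref{prop:pull}(c).
\end{proof}

\begin{corollary}\label{cor:classical}
Let $\xi_1,\xi_2,\dots$ be independent copies of a centered nondegenerate Gaussian ensemble of sections of a vector bundle $W\to M$, with correlator connection $\nabla^C$.
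\begin{enumerate}
\item[(a)] If $W$ is oriented and of even rank, then $\bE[Z_{\xi_1}]=e(\nabla^C)$.
\item[(b)] If $W$ has real rank $r\ge2j$, then the locus where $\xi_1,\dots,\xi_{r-2j+2}$ span a space of dimension at most $r-2j$ has expected current $p_j(\nabla^C)$.
\item[(c)] Suppose that $W$ has complex rank $r$ and that $\sqrt{-1}\,\xi_1$ has the same law as $\xi_1$. Then the locus where $\xi_1,\xi_2,\dots$ satisfy \eqref{schubert} has expected current $\det\bigl(c_{\lambda_i+j-i}(\nabla^C)\bigr)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $P$ be the bundle of oriented orthonormal, orthonormal, or unitary frames of $W$ for the correlator metric, with the connection $\nabla^C$. In case (c) the complex structure preserves the law of $\xi_1$, so it is orthogonal and parallel. The section $(\xi_1,\dots,\xi_N)$ of $W^{\oplus N}$ is Gaussian, nondegenerate and reversible. Now use Proposition \ref{prop:hyp}, Theorem \ref{th:main} and Example \ref{ex:tp}.
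\end{proof}

Part (a) is \eqref{sgbc}. Call a centered nondegenerate Gaussian ensemble of sections of $E$ \emph{adapted} if its correlator metric and connection are the given ones. When $M$ is compact, adapted ensembles supported on a finite-dimensional space of sections always exist. This is a form of the Narasimhan--Ramanan theorem \cite{NR}; see \cite[\S1.2]{NS}. Together with Proposition \ref{prop:real} and Theorem \ref{th:main}, it gives the following result.

\begin{corollary}\label{cor:all}
For every compact Lie group $G$ and every invariant homogeneous polynomial $\phi$ of positive degree on $\fg$, there are a representation $V$ and a $G$-cycle $\Sigma$ with the following property. For every principal $G$-bundle $P$ with connection over a compact manifold, some finite-dimensional Gaussian ensemble $u$ of sections of $P\times_GV$ satisfies $\bE[u^{-1}\Sigma]=\phi(F)$.\qed
\end{corollary}

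\subsection{General Gaussian ensembles}
Let $u=u_0+\xi$ be a nondegenerate Gaussian ensemble with mean $u_0$. We assume no relation between its covariance and $P$. Let $\pi:E\to M$ be the projection and $y$ the tautological section of $\pi^*E$. Define
\[
U_u=\bigl(\gamma\, e^\Lambda\,dy_1\wedge\cdots\wedge dy_n\bigr)[\,y-\pi^*u_0\,]\in\Omega^n(E),
\]
where the bracket is computed with the \emph{correlator} metric and connection of $\xi$. This is the Mathai--Quillen Thom form \cite{MQ}, translated by $u_0$.

Fiber integration is normalized by $\pi_*(\beta\wedge dy_1\wedge\cdots\wedge dy_n)=\int\beta\,dy$. Both $U_u$ and $\pi_*$ depend on a local orientation of $E$, and the two signs cancel below. Let $\Sigma_E$ be the current on $E$ which, in each trivialization coming from $P$, is the pullback of $\Sigma$ from $V$.

\begin{theorem}\label{th:gauss}
Let $u$ be a Gaussian ensemble of sections of $E$ with mean $u_0$.
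\begin{enumerate}
\item[(a)] If $u$ is nondegenerate, then $\bE[u^{-1}\Sigma]=\pi_*(\Sigma_E\wedge U_u)$.
\item[(b)] If $u-u_0$ is adapted, then $\bE[u^{-1}\Sigma]=\Phi[u_0]$.
\item[(c)] Suppose that $u$ is atomic in mean, but possibly degenerate. If $\xi$ is an independent adapted ensemble, then
\[
\bE(u^*\Sigma)=\lim_{\ve\searrow0}\pi_*(\Sigma_E\wedge U_{u+\ve\xi}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $u$ is atomic in mean, then \eqref{trans}, \eqref{dom} and dominated convergence give
\begin{equation}\label{L1}
\bE(u^*\Sigma)=\lim_{s\to\infty}\bE\,\Phi[su].
\end{equation}

(a) The claim is local, and by Proposition \ref{prop:pull}(b) we may apply \eqref{L1} with the flat connection of a trivialization. By Lemma \ref{lem:wick},
\[
\bE(u^*\Sigma)=\lim_{t\to0}\bE\,u^*(\gamma_t*\Sigma)=\lim_{t\to0}\pi_*\bigl((\gamma_t*\Sigma)\wedge U_u\bigr).
\]
The coefficients of $U_u$ are Schwartz functions along the fibers, locally uniformly in $x$, and $\Sigma$ is tempered by \eqref{volume}. So the limit is $\pi_*(\Sigma_E\wedge U_u)$.

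(b) Write $\Sigma=\sum_I\Sigma_I\,dy^I$, and let $\Gamma$ be the connection form. It takes values in $\fg$, so \eqref{tangent} gives $\Sigma_E=\sum_I\Sigma_I\,(dy+\Gamma y)^I$. By (a) and Lemma \ref{lem:wick}, the expected current is
\[
\sum_I(\gamma*\Sigma_I)(u_0)\,(e^\Lambda dy^I)[u_0]=\Phi[u_0].
\]

(c) Multiplying a section by a positive constant does not change its pullback of $\Sigma$. Conditioning on $u$ and applying (b) to $u/\ve+\xi$, we get $\bE\bigl((u+\ve\xi)^*\Sigma\bigr)=\bE\,\Phi[u/\ve]$. Now apply (a) on the left and \eqref{L1} on the right.
\end{proof}

\begin{remark}
(a) For $\Sigma=[\{0\}]$, part (b) says that $\bE[Z_{u_0+\xi}]$ is the pullback by $u_0$ of the Mathai--Quillen form of $\nabla^C$. It contains the factor $e^{-|u_0|^2/2}$, which is absent from the noncentered formula in Remark 3.8(b) of the arXiv version of \cite{Nic}. The factor is needed: if $\xi$ is a standard normal vector in $\bR^2$, then the zero of $x\mapsto x+\xi$ has density $\gamma$.

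(b) Let $u$ be a centered Gaussian ensemble with possibly degenerate covariance $C$, in an oriented bundle of even rank. Suppose that it is atomic in mean and a.s.\ almost transversal to the zero section. Let $C_0$ be the covariance of any nondegenerate Gaussian ensemble. Then part (c) and Corollary \ref{cor:classical}(a) give
\[
\bE[Z_u]=\lim_{\ve\searrow0}e\bigl(\nabla^{C+\ve^2C_0}\bigr).
\]
The limit may be singular. For $u(z)=\zeta z$ on $\bC$, with $\zeta$ a standard complex Gaussian variable, it is the Dirac mass at the origin.\qed
\end{remark}

\subsection{The two hypotheses are needed}
In this subsection $\Sigma=[\{0\}]$.

\begin{proposition}\label{prop:mix}
Let $E$ be an oriented bundle of rank $4$ over a compact manifold of dimension $m\ge12$. There is a finite mixture $u$ of centered nondegenerate Gaussian ensembles such that $\bE[Z_u]$ is not the Euler form of any connection compatible with any metric on $E$.
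\end{proposition}

\begin{proof}
Fix $x_0\in M$. The possible values at $x_0$ of Euler forms are exactly the elements
\[
(2\pi)^{-2}\bigl(F_{12}\wedge F_{34}-F_{13}\wedge F_{24}+F_{14}\wedge F_{23}\bigr),\qquad F_{ab}\in{\textstyle\bigwedge^2}T^*_{x_0}M .
\]
Since $6\binom m2<\binom m4$, some $\omega\in\bigwedge^4T^*_{x_0}M$ is not of this form. All decomposable elements are of this form, so $\omega$ is the average of the values at $x_0$ of finitely many Euler forms $e(\nabla^i)$. Choose $i$ uniformly at random, and then sample an ensemble adapted to $\nabla^i$. By \eqref{sgbc}, the expected zero current is a smooth form equal to $\omega$ at $x_0$.
\end{proof}

The next example is built by cutting and stacking, as in Weiss's construction of stationary random entire functions \cite{W}. We combine this with thin strings like the dipoles of \cite{BCL}.

\begin{theorem}\label{th:sharp}
Let $r\ge2$ be even, and let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\psi(t)=o(t)$ as $t\to\infty$. There is a stationary ensemble $u$ of smooth maps $\bR^r\to\bR^r$, reversible for the flat connection, with the following properties.
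\begin{enumerate}
\item[(a)] Almost surely, the zeros of $u$ are nondegenerate and at mutual distance at least $1$.
\item[(b)] $\bE\,\psi\bigl(\Theta(u)(0)\bigr)<\infty$.
\item[(c)] $\bE[Z_u]=4^{-r}dx_1\wedge\cdots\wedge dx_r$, although the Euler form is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1. Strings.} Put $q=r-1$. Fix $p\in S^q$ and a smooth map $\beta:\bR^q\to S^q$ of degree $\pm1$ with $\beta(z)=p$ for $|z|\ge1/2$.

Consider a compact embedded arc $c(s)$ parametrized by arclength, an orthonormal normal frame $\nu_1(s),\dots,\nu_q(s)$, and a small width function $w(s)>0$ with $|w'|\le1$. The associated \emph{string} is the map
\[
c(s)+\sum_iz_i\nu_i(s)\longmapsto\beta\bigl(z/w(s)\bigr),\qquad|z|\le w(s).
\]
If $\max w$ is small enough, depending on the framed arc, then the differential of this map has norm at most $C/w$, so $\Theta\le Cw^{-q}$. The integral of $\psi(\Theta)$ over the tube is then at most
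\begin{equation}\label{cost}
C\int w(s)^q\,\psi\bigl(Cw(s)^{-q}\bigr)\,ds .
\end{equation}
This tends to zero as $\max w\to0$.

\textbf{Step 2. A hierarchy of cubes.} Let $Q_j=[0,\ell_j]^r$, where $\ell_j=4\cdot2^j-3$. Since $\ell_j=2\ell_{j-1}+3$, we can place $2^r$ translates of $Q_{j-1}$ in $Q_j$, separated from each other and from $\partial Q_j$ by corridors of width $1$.

Mark the center of the top face of $Q_0$. Inductively, join the marked points of the translates of $Q_{j-1}$ to the interior of the top face of $Q_j$ by disjoint arcs in the corridors, and mark their endpoints. This is possible also for $r=2$, where the arcs from the lower squares go around the upper ones. Near their ends, the arcs are taken to point vertically upward and to carry the standard normal frame. Call them the arcs of level $j$.

After all the arcs have been chosen, choose widths $1/4\ge w_1\ge w_2\ge\cdots$ so small that any strings of width at most $w_j$ along the arcs of level $j$ have these properties: they are disjoint, they lie in the corridors, and the sum of their integrals \eqref{cost} is at most $1$. Give these strings a width which is $w_j$ near the start and decreases to $w_{j+1}$ near the end.

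We now define smooth maps $u_j:Q_j\to\bR^r$. Near $\partial Q_0$, let $u_0$ equal $p$, except on a vertical string of width $w_1$ through the marked point. Choose the sign of $\deg\beta$ so that $u_0|_{\partial Q_0}$ has degree $+1$. By Hopf's theorem, $u_0$ extends to $Q_0$ with exactly one zero, which is nondegenerate and positive. Let $u_j$ be a translate of $u_{j-1}$ on each translate of $Q_{j-1}$. Let it be given by the strings along the arcs of level $j$, and let it equal $p$ elsewhere.

The map $u_j$ has $2^{rj}$ zeros. They are all nondegenerate and positive, and at mutual distance at least $1$. Near its zero $x_0$ the map $u_0$ satisfies $\Theta(u_0)\le C|x-x_0|^{-q}$, so $I_0=\int_{Q_0}\psi(\Theta(u_0))$ is finite. A nonzero constant map has $\Theta=r$. Hence
\begin{equation}\label{total}
\int_{Q_j}\psi(\Theta(u_j))\le2^{rj}I_0+\sum_{i=1}^j2^{r(j-i)}+\psi(r)\ell_j^r\le C\ell_j^r .
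\end{equation}

\textbf{Step 3. The stationary limit.} Let $a_j$ be uniformly distributed in $Q_j$, and set $v_j=u_j(a_j+\cdot)$, where $u_j$ is extended smoothly to $\bR^r$ in any way. Fix a ball $B$. The law of $v_{j+1}|_B$, given that $a_{j+1}+B$ lies in one of the translates of $Q_j$, equals the law of $v_j|_B$, given that $a_j+B\subset Q_j$. Both conditions have probability $1-O(2^{-j})$. Hence the laws of $v_j|_B$ converge in total variation.

The limits for different balls are consistent and define an ensemble $v$ of smooth maps on $\bR^r$. It is stationary, since a fixed translation changes the law of $a_j$ by $O(2^{-j})$ in total variation. It satisfies (a), and all its zeros are positive. The number of zeros in a given ball is bounded, so their intensity is $\lim_j2^{rj}/\ell_j^r=4^{-r}$. This gives (c). Applying \eqref{total} to $\min(\psi,N)$, passing to the limit in $j$, and letting $N\to\infty$ gives (b).

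Finally, set $u(x)=v(\pm x)$ with an independent fair sign. As $r$ is even, (a), (b) and (c) still hold. The ensemble $u$ is stationary, and the law of $(u(0),du(0))$ is that of $(u(0),-du(0))$. So $u$ is reversible.
\end{proof}

\appendix

\section{Proofs of the technical statements}\label{s:tech}

\begin{proof}[Proof of Proposition \ref{prop:pull}(c)]
Work in a trivialization near a point $x_0\notin B_u$, and let $S$ be one of the $S_i$. We claim that $u^*(\gamma_t*[S])\to[u^{-1}S]$ near $x_0$ as $t\to0$.

Let $\chi$ be a cutoff function supported in a small ball $\{|v|\le\ve\}$ and equal to $1$ near $0$. By \eqref{volume}, $((1-\chi)\gamma_t)*[S]\to0$ uniformly. If $u(x_0)\notin\overline S$, then $(\chi\gamma_t)*[S]$ vanishes near $u(x_0)$, and the claim follows.

Otherwise $u(x_0)\in S$, and near this point $\overline S=S=\{f=0\}$ for a submersion $f$. By transversality, the maps $f\circ(u-v)$, $|v|\le\ve$, are submersions on a fixed neighborhood $\cO$ of $x_0$. Shrinking $\cO$ and $\ve$, we can complete them to $C^1$ coordinate systems that depend continuously on $v$. On $\cO$ we have
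\[
u^*\bigl((\chi\gamma_t)*[S]\bigr)=\int[(u-v)^{-1}S]\,\chi(v)\gamma_t(v)\,dv .
\]
This is immediate if the Dirac mass in $[S]=\delta_0(f)\,df_1\wedge\cdots\wedge df_k$ is replaced by a mollifier, and the coordinate systems allow us to pass to the limit uniformly in $v$. They also show that $[(u-v)^{-1}S]$ is weakly continuous in $v$. The claim follows.

By part (b), the current $u^*\Sigma-[u^{-1}\Sigma]$ is therefore supported in $B_u$. It is locally flat by \eqref{PL}, it has dimension $m-k$, and $\cH^{m-k}(B_u)=0$. By the support theorem it vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
We approximate $BG$ using an open subset of a representation, as Totaro \cite{To} does in algebraic geometry. Embed $G$ in some $O(q)$, and let $V=\Hom(\bR^N,\bR^q)$. Let $V^0\subset V$ consist of the surjective maps, and let $P_0=\{A:AA^T=1\}$ be the Stiefel manifold. Then $P_0\to B=P_0/G$ is a principal $G$-bundle over a compact manifold.

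For large $N$, the set $V\setminus V^0$ has codimension at least $k+2$ and $P_0$ is $(k+1)$-connected. The Chern--Weil map then identifies the invariant polynomials of degree $h$ with $H^k(B;\bR)$.

Generators of the algebra of invariant polynomials on $V$ separate the orbits, and every smooth invariant function is a smooth function of them \cite{Sch}. They therefore embed $B$ as a smooth semialgebraic submanifold of a Euclidean space. The map
\[
\varphi:V^0\to B,\qquad \varphi(A)=G\cdot(AA^T)^{-1/2}A,
\]
is a smooth semialgebraic submersion, invariant under $G$ and under dilations.

By Thom's theorem \cite[Th\'eor\`eme~II.4]{Th}, every integral cohomology class has a nonzero multiple dual to a closed cooriented submanifold. So such submanifolds $Y\subset B$ span $H^k(B;\bR)$.

We may take $Y$ semialgebraic. Indeed, on a compact semialgebraic neighborhood, $Y$ is the transversal preimage of the zero section under a smooth map to the tautological bundle over a Grassmannian. Approximate this map in $C^1$ by a polynomial map followed by the nearest-point retraction. The new preimage is semialgebraic and isotopic to $Y$.

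Put $S=\varphi^{-1}(Y)$. Since $\overline S\setminus S\subset V\setminus V^0$, the current $\Sigma=[S]$ is a $G$-cycle. The inclusion $P_0\subset V$ defines a section $u$ of $P_0\times_GV$. It takes values in $V^0$, is transversal to $S$, and has $u^{-1}(S)=Y$. It is atomic, because $\Theta(u)\le C\dist(\cdot,Y)^{1-k}$. By Proposition \ref{prop:pull}, the Chern--Weil class of $\Tp_\Sigma$ is the class of $[Y]$. Linear combinations of these cycles give all invariant polynomials of degree $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hyp}]
(a) All estimates below are locally uniform in $x$. By \eqref{volume}, for $R\ge1$ and any $N$,
\[
\bP\bigl(\rho(u(x))<\ve\bigr)\le CR^n\ve^k+\bP(|u(x)|>R)\le CR^n\ve^k+C_NR^{-N}.
\]
Taking $R=\ve^{-\delta/n}$ and $N$ large gives the bound $C_\delta\ve^{k-\delta}$ for every $\delta>0$. So $1/\rho(u(x))$ has bounded moments of every order less than $k$. Since $\rho(u)\le|u|$, we have
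\[
\Theta(u)\le C\,(|u|+|\nabla u|)^{k-1}\rho(u)^{1-k}.
\]
H\"older's inequality now shows that $\bE\,\Theta(u)(x)$ is locally bounded.

(b) Fix $x_0$ and a trivialization near it. Gaussian regression gives $\xi(x)=A(x)\zeta+\xi'(x)$, where $\zeta=\xi(x_0)$ is independent of $\xi'$, and $A$ is smooth and deterministic with $A(x_0)=1$. Let $\cO$ be a neighborhood of $x_0$ on which $A$ is invertible. Condition on $v=\xi'+w$. Since $\zeta$ has a density, it suffices to show that $u_\zeta=v+A\zeta$ is almost transversal on $\cO$ for Lebesgue almost every $\zeta\in V$.

The map $H(x,\zeta)=(x,u_\zeta(x))$ is a $C^1$ diffeomorphism of $\cO\times V$. So $W_i=H^{-1}(\cO\times S_i)$ is a $C^1$ submanifold of dimension $m+n-k$ which has finite volume in each compact subset of $\cO\times V$. The fibers of the projection $W_i\to V$ are the sets $u_\zeta^{-1}(S_i)$. Its critical points are the points where $u_\zeta$ is not transversal to $S_i$. By the coarea formula \cite[3.2.22]{Fed}, almost every fiber has locally finite $\cH^{m-k}$-measure, and its critical points form an $\cH^{m-k}$-null set.

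The set $H^{-1}\bigl(\cO\times(\overline{S_i}\setminus S_i)\bigr)$ is $\cH^{m+n-k}$-null, because $\overline{S_i}\setminus S_i$ is semialgebraic of dimension less than $n-k$. By \cite[2.10.25]{Fed}, almost all of its fibers are $\cH^{m-k}$-null. Countably many neighborhoods $\cO$ cover $M$, which completes the proof.
\end{proof}

\section{Gaussian computations and the Mathai--Quillen form}

Let $u=u_0+\xi$ be a nondegenerate Gaussian ensemble with mean $u_0$. In this appendix $\nabla=d+\Gamma$, $F$ and the brackets refer to the correlator connection of $\xi$. We use a local frame that is orthonormal for the correlator metric. Let $y$ be the fiber coordinates in this frame, and put $\vartheta=dy+\Gamma y$. Every form on $E$ can be written as $\omega=\sum_I\omega_I(x,y)\wedge\vartheta^I$, where the $\omega_I$ involve only the differentials $dx_i$.

\begin{lemma}\label{lem:wick}
If $\omega$ is smooth and grows at most polynomially along the fibers, then
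\[
\bE(u^*\omega)=\sum_I\Bigl(\int\omega_I(x,y)\,\gamma(y-u_0)\,dy\Bigr)\wedge(e^\Lambda dy^I)[u_0]=\pi_*(\omega\wedge U_u).
\]
The second equality also holds when the coefficients of $\omega$ are tempered measures along the fibers.
\end{lemma}

\begin{proof}
The components $\zeta_a$ of $\nabla\xi$ are centered Gaussian $1$-forms, independent of $\xi$ at each point. Covariant differentiation of $\bE(\zeta_a\xi_b)=0$ gives
\[
\bE(\zeta_a\wedge\zeta_b)=\bE\bigl((F\xi)_a\,\xi_b\bigr)=F_{ab},
\]
as in \cite[Prop.~2.5]{Nic}. By Wick's formula, $\bE\,\zeta^J$ is the Pfaffian of the principal submatrix $F_J$, and it is zero if $|J|$ is odd. For disjoint $J$ and $J'$, the coefficient of $dy^{J'}$ in $e^\Lambda(dy^J\wedge dy^{J'})$ is likewise $\Pf(X_J)$. Hence, for deterministic $1$-forms $\theta_1,\dots,\theta_n$,
\begin{equation}\label{wick}
\bE\,(\theta\pm\zeta)^I=(e^\Lambda dy^I)\big|_{dy=\theta,\;X=F}.
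\end{equation}
In particular $\bE(\nabla u)^I=(e^\Lambda dy^I)[u_0]$. Now $u^*\omega=\sum_I\omega_I(x,u)\wedge(\nabla u)^I$, and $u(x)$ is independent of $\nabla u(x)$. This proves the first equality.

Taking $\theta=\vartheta-\nabla u_0$ in \eqref{wick}, we get
\[
U_u=\gamma(y-u_0)\,\bE\,\Pi,\qquad \Pi=(\vartheta-\nabla u)_1\wedge\cdots\wedge(\vartheta-\nabla u)_n .
\]
Since $(\vartheta-\nabla u)_a\wedge\Pi=0$ for each $a$, we have $\vartheta^I\wedge\Pi=(\nabla u)^I\wedge\Pi$. The part of $\Pi$ of top degree in $dy$ is $dy_1\wedge\cdots\wedge dy_n$. Taking the expectation and integrating along the fibers gives the second equality.
\end{proof}

\end{document}
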